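\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GG}{\Gamma^{*,\infty}_{A_p,\rho}}
\newcommand{\kk}{\mathbf k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Entire functions of polynomial Weyl operators]{Entire functions of polynomial Weyl operators: Hypoellipticity, eigenvalues, and index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ be an arbitrary complex polynomial on $\RR^{2d}$ and let $P$ be an entire function with the growth that makes $P(a^w)$ act on a given Gelfand-Shilov space. We prove that $P(a^w)$ is hypoelliptic in the infinite order Shubin calculus $\GG$ if and only if $(P\circ a)^w$ is. For real or elliptic $a$, we turn this into a necessary and sufficient condition on $P$ alone. In particular, if $a$ is positive and elliptic of degree $m\geq2$ and $P$ is transcendental with non-negative Taylor coefficients, the exact condition is $\ln P(\lambda)=O(\lambda^{(1-\rho)/m})$. We then determine the eigenvalues of lower order perturbations of these operators up to a relative error of power size. Finally, we prove the Fedosov-H\"ormander index formula for hypoelliptic matrix symbols of infinite order, with no assumption on a weight.
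\end{abstract}
\maketitle

\section{Introduction}

An entire function $P$ can be applied to a polynomial $a(x,\xi)$ either before or after Weyl quantisation. The resulting operators $(P\circ a)^w$ and $P(a^w)$ are in general of infinite order. They belong to the calculus with symbol classes $\GG$ developed in \cite{Pr,CPP,PP}, where hypoelliptic symbols have parametrices and give globally Gelfand-Shilov regular operators. The purpose of this article is to decide when the two operators are hypoelliptic.

The closest earlier result is due to Pilipovi\'c, Prangoski and Vindas \cite[Theorem 3.6]{PPV}. They prove hypoellipticity under the following assumptions. The polynomial $a$ is real, elliptic of degree $m\geq2$ and positive at infinity, and $\rho<1$. The coefficients of $P(\lambda)=\sum c_n\lambda^n$ are positive and satisfy
\begin{equation}\label{old}
c_n\,(nm)!^s\leq C_0^{n-k}c_k\,(km)!^s,\quad n\geq k,\qquad\mbox{for some } s>1/(1-\rho)
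\end{equation}
such that $M_p\subset p!^s$ (resp. $M_p\prec p!^s$). We know of no later weakening of these assumptions. For other functional calculi, see \cite{HR} in finite order and \cite{PP} for complex powers in infinite order.

Our main result, Theorem \ref{main}, keeps only the growth condition under which $P(a^w)$ is defined in \cite{PPV}. It states that, for \emph{every} polynomial $a$ with complex coefficients,
\[
P(a^w)\ \mbox{is hypoelliptic}\quad\Longleftrightarrow\quad (P\circ a)^w\ \mbox{is hypoelliptic}.
\]
Neither ellipticity of $a$ nor any sign or regularity of the $c_n$ is assumed. When $a$ is real or elliptic, Theorem \ref{crit} makes this explicit: the condition is a set of estimates for $P$ on the range of $a$, which involve a single exponent $\kappa=\kappa(a,\rho)$. For non-negative $c_n$ they reduce to a bound on the order and type of $P$ (Corollary \ref{pos}). Thus, with $H=|x|^2-\Delta$ and $\rho<1$, the operator
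\[
\sum_{n=0}^\infty\frac{h^nH^n}{n^{2sn}},
\]
whenever it satisfies the growth condition, is hypoelliptic exactly when $s\geq1/(1-\rho)$. For complex non-elliptic $a$ we prove the equivalence but give no criterion in one variable.

These results sharpen the spectral asymptotics as well. For lower order perturbations of $P(a^w)$, \cite[Theorem 3.9]{PPV} gives $\lambda_j=P(\mu_j(1+o(1)))$, where $\mu_j$ are the eigenvalues of $a^w$. This does not determine $\lambda_j$ even up to a bounded factor. For the same perturbations, Theorem \ref{spec} gives $\lambda_j=P(\mu_j)(1+O(j^{-\rho/(2d)}))$.

The estimates in \cite{PPV} expand $P$ at the origin and rely on positivity. We expand $P$ at the point $a(w)$ instead, using a formula of Charles \cite{Ch} and its graph expansion by Gracia-Saz \cite{GS}. The formula is a formal series in those works; here it converges, and it can be inverted. The main difficulty comes from points where $\nabla a$ is small. We overcome it by differentiating along curves supplied by the curve selection lemma. This loses powers of $|w|$, which we recover by interpolation.

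In the last section we turn to the index. The Fedosov-H\"ormander formula \cite{Fe,Ho} is extended in \cite[Theorem 5.10]{PPV} to infinite order systems that are elliptic with respect to an almost radial scalar weight. Theorem \ref{index} removes both the radiality and the weight. For hypoelliptic systems of finite order, compare \cite[Chapter 19]{Ho3}.

\section{Preliminaries}

\subsection{Notation}
We write $w=(x,\xi)\in\RR^{2d}$. The symbol $|\cdot|$ denotes the maximum norm on $\CC^{2d}$ (except in the examples), and $D(z,t)$ is the closed polydisc with centre $z$ and radius $t$. Results of \cite{PPV} are numbered as in its arXiv version.

The weight sequences are those of \cite{PPV}. In the terminology of \cite{Ko}, $M_p$ satisfies $(M.1)$, $(M.2)$, $(M.3)$, and $A_p$ satisfies $(M.1)$, $(M.2)$, $(M.3)'$. Moreover, $A_p/p!$ is log-convex, $A_0=A_1=M_0=M_1=1$, and $A_p\leq CL^pM_p^\rho$ for some $C,L$, where $0<\rho\leq1$. Put $M(t)=\sup_p\ln_+(t^p/M_p)$. We state conditions first for the Beurling case and then, in parentheses, for the Roumieu case; $*$ stands for either.

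Set $t_n=M_n^{1/n}$ and $\vartheta_n=(A_n/n!)^{1/n}$, $n\geq1$. Both sequences are non-decreasing and tend to $\infty$, and
\[
t_{2n}\leq Ct_n,\qquad \vartheta_{2n}\leq C\vartheta_n,\qquad n\vartheta_n\leq Ct_n^\rho .
\]
Hence $M(t)=o(t)$, and there is $q\geq1$ with $t_n\leq C(n/j)^qt_j$ for $j\leq n$. To a large parameter $R$ we attach the numbers
\[
r=R^\rho,\qquad K=\min\{n:\ t_n\geq R\},\qquad S=K^{7/8}.
\]

\begin{lemma}\label{K}
We have $K\geq cR^{1/q}$, $K\vartheta_K\leq Cr$, and $M(\ell R)\leq C_\ell K$ for each $\ell>0$.
\end{lemma}

\begin{proof}
The first two bounds follow from $R\leq t_K\leq CR$. Let $m_j=M_j/M_{j-1}$. For an integer $Q\geq2$, condition $(M.3)$ gives
\[
(Q-1)K/m_{QK}\leq\sum_{j>K}1/m_j\leq CK/m_{K+1}\leq CK/R .
\]
So $m_{QK}\geq\ell R$ for some $Q=Q(\ell)$, and the supremum defining $M(\ell R)$ is attained at some $j\leq QK$. For such $j\geq1$ we have $j\ln(\ell R/t_j)\leq j\ln(C\ell(QK/j)^q)\leq C_\ell K$.
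\end{proof}

\subsection{Symbol classes and symbolic calculus}\label{calc}
The class $\GG$ consists of the $f\in C^\infty(\RR^{2d})$ such that
\[
|\partial^\alpha f(w)|\leq Ch^{|\alpha|}A_{|\alpha|}\langle w\rangle^{-\rho|\alpha|}e^{M(\ell|w|)}
\]
for some $\ell$ and every $h$ (resp. for some $h$ and every $\ell$), with $C=C(h,\ell)$. We write $f\precsim g$ if, outside a fixed compact set, for every $h$ there is $C$ (resp. there are $h,C$) such that
\[
|\partial^\alpha f(w)|\leq Ch^{|\alpha|}A_{|\alpha|}\langle w\rangle^{-\rho|\alpha|}g(w),\qquad \alpha\in\NN^{2d}.
\]
A symbol $f$, or the operator $f^w$, is \emph{hypoelliptic} if $f\precsim|f|$ and, outside a fixed compact set, $|f(w)|\geq c_\ell e^{-M(\ell|w|)}$ for some (resp. every) $\ell$. If $f$ is entire and $g$ is continuous and positive outside a compact set, it suffices to check $f\precsim g$ for $|w|\geq B(h)$. Indeed, Cauchy's inequalities take care of any compact set.

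An operator is \emph{regularising} if it maps $\SSS'^*(\RR^d)$ continuously into the Gelfand-Shilov space $\SSS^*(\RR^d)$; we write $\equiv$ for equality modulo such operators. We use the following facts.
\begin{itemize}
\item[(F1)] If $f$ is hypoelliptic, there is a symbol $f_1\precsim1/|f|$ with $f_1^wf^w\equiv\mathrm{Id}$. If $f_i\precsim g_i$, with $g_i$ positive, continuous and of ultrapolynomial growth, then $f_1^wf_2^w\equiv f_3^w$ with $f_3\precsim g_1g_2$ \cite[Remarks 2.11, 4.8]{PPV}.
\item[(F2)] If $f$ is real and hypoelliptic and $f\to+\infty$, then $f^w$ is essentially self-adjoint on $\SSS^*$. It has an orthonormal basis of eigenfunctions in $\SSS^*$, with eigenvalues tending to $+\infty$ \cite[Proposition 2.13]{PPV}.
\item[(F3)] Let $\mathbf b,\mathbf c$ be matrices with entries in $\GG$, and let $\sum_j\mathbf d_j$ be the formal Moyal series $\mathbf b\#\mathbf c$. Suppose that, outside a fixed compact set,
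\[
\|\partial^\alpha\mathbf d_j\|\leq Ch^{|\alpha|+2j}A_{|\alpha|+2j}\langle w\rangle^{-\rho(|\alpha|+2j)}
\]
for every (resp. some) $h$. Then $\mathbf b^w\mathbf c^w\equiv(\mathbf{bc}+\mathbf r)^w$ with $\mathbf r\precsim\langle w\rangle^{-2\rho}$ \cite[Proposition 2.2, Remark 2.6]{PPV}.
\end{itemize}

\subsection{Taylor polynomials and interpolation}\label{taylor}
Given $h>0$ and $\Theta_0\geq1$, put $\Theta_n=\max\{\Theta_0,h\vartheta_n\}$. This sequence is non-decreasing, $\Theta_{2n}\leq C\Theta_n$ with $C$ independent of $h$ and $\Theta_0$, and $n!\,\Theta_n^n\leq C(h,\Theta_0)h^nA_n$. If $f\precsim g$, then for every $h$ there is $\Theta_0$ (resp. there are $h,\Theta_0$) such that
\begin{equation}\label{theta}
|\partial^\alpha f(w)|\leq g(w)\,n!\,(\Theta_n/r)^n,\qquad n=|\alpha|\geq1,\quad R/2\leq|w|\leq2R.
\end{equation}
To see this, use the definition with a fixed fraction of $h$. The constant $C$ is then at most $2^n$ for large $n$, and $\Theta_0$ absorbs it for the other $n$. By \eqref{theta}, the Taylor polynomial $f_N$ of degree $N$ of $f$ at $w$ satisfies
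\begin{equation}\label{tay}
|f_N(w+z)-f(w)|\leq4d\,g(w)\,\Theta_N|z|/r,\qquad z\in\CC^{2d},\quad |z|\leq r/(4d\Theta_N).
\end{equation}
So an expression that involves only derivatives of $f$ at $w$ of order at most $N$ can be estimated by applying Cauchy's inequalities to $f_N$.

We also need the classical Gorny-Cartan inequality, in the following form.

\begin{lemma}\label{gorny}
Let $0<U_0\leq U_1$. Suppose that $|u|\leq U_0$ and $|\partial^\beta u|\leq N!\,\varrho^{-N}U_1$ for $|\beta|=N$ on the real cube $|y|\leq\varrho$. Then, with $C=C(d)$,
\[
|\partial^\alpha u(0)|\leq C^Nn!\,\varrho^{-n}U_0^{1-n/N}U_1^{n/N},\qquad n=|\alpha|<N.
\]
\end{lemma}

\begin{proof}
Let $\varrho'=\varrho(U_0/U_1)^{1/N}$. On the cube $|y|\leq\varrho'$, the Taylor polynomial of degree $N-1$ is bounded by $C^NU_0$. By Chebyshev's inequality in each variable, its coefficients of order $n$ are at most $C^NU_0\varrho'^{-n}$.
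\end{proof}

\section{Power series of differential operators with polynomial symbols}

Throughout, $a$ is a polynomial on $\RR^{2d}$ of degree $m\geq1$ with complex coefficients. We call $P(\lambda)=\sum c_n\lambda^n$ \emph{admissible} if
\begin{equation}\label{adm}
|c_n|\leq C_LL^n/M_n^m\qquad\mbox{for some (resp. every) } L>0.
\end{equation}
In that case, by \cite[Proposition 3.4]{PPV}, $\sigma_0=P\circ a$ belongs to $\GG$ and the series $P(a^w)=\sum c_n(a^w)^n$ converges on $\SSS^*$ and $\SSS'^*$. Moreover $P(a^w)=\sigma^w$, where $\sigma=\sum c_na^{\#n}$ converges in $\GG$. Here $\#$ is the exact Weyl product of polynomials. By $(M.2)$, for some $\ell$,
\begin{equation}\label{growth}
\sum|c_n||\lambda|^n\leq Ce^{M(\ell|\lambda|^{1/m})},\qquad \sum|c_n||a(z)|^n\leq Ce^{M(\ell|z|)},\quad z\in\CC^{2d}.
\end{equation}

\subsection{The iterated $\#$-product}
For $z\in\CC^{2d}$ and $t>0$, let
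\[
\delta(z,t)=\max_{D(z,t)}|a-a(z)|,\qquad v_k(z)=(a-\lambda)^{\#k}(z)\big|_{\lambda=a(z)} .
\]
The $v_k$ are polynomials, with $v_0=1$ and $v_1=0$. Schwarz's lemma gives $\delta(z,t)\leq(t/t')\delta(z,t')$ for $t\leq t'$. The exponent $2k/3$ below already appears, for formal series, in \cite[Section 4.2]{GS}.

\begin{lemma}\label{mom}
$(i)$ There is $C=C(m,d)$ such that, for $k\geq2$ and $t\geq\sqrt k$,
\[
|v_k(z)|\leq(C\delta(z,t))^k\,(k/t^2)^{\lceil2k/3\rceil}.
\]
$(ii)$ The set $a(D(z,t))$ contains the closed disc with centre $a(z)$ and radius $3^{-m}\delta(z,t)$.
\end{lemma}

\begin{proof}
$(i)$ Put $b=a-a(z)$ and $\Lambda_{jl}=\frac1{2i}(\partial_{\xi^j}\cdot\partial_{x^l}-\partial_{x^j}\cdot\partial_{\xi^l})$. Then
\[
v_k(z)=\sum_{E\geq0}\frac1{E!}\Big(\sum_{1\leq j<l\leq k}\Lambda_{jl}\Big)^E\,b(w^1)\cdots b(w^k)\Big|_{w^1=\dots=w^k=z}.
\]
Expanding the $E$-th power gives at most $(k^2/2)^E$ terms. Each corresponds to a multigraph with $k$ vertices and $E$ edges, and factors over its connected components. An isolated vertex gives the factor $b(z)=0$. A component with exactly one edge gives a multiple of the Poisson bracket $\{b,b\}=0$. Any other component with $n$ vertices has at least $\max\{2,n-1\}\geq2n/3$ edges. So only $E\geq2k/3$ contributes.

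Since $|\partial^\beta b(z)|\leq m!\,\delta(z,t)t^{-|\beta|}$, each term is at most $d^E(m!\,\delta(z,t))^kt^{-2E}$. It remains to note that
\[
\sum_{E\geq2k/3}\frac{(dk/2)^E}{E!}\Big(\frac k{t^2}\Big)^E\leq e^{dk/2}\Big(\frac k{t^2}\Big)^{\lceil2k/3\rceil}.
\]

$(ii)$ Choose $|z'|\leq t$ such that $\phi(\zeta)=a(z+\zeta z')-a(z)$ has $|\phi(1)|=\delta(z,t)$. If $\phi$ omits $\lambda$ on the closed unit disc, then $\phi(\zeta)-\lambda=-\lambda\prod_j(1-\zeta/\zeta_j)$, with at most $m$ factors and $|\zeta_j|>1$. Hence $\delta(z,t)<(2^m+1)|\lambda|\leq3^m|\lambda|$.
\end{proof}

Define $\sigma_k=v_k\cdot(P^{(k)}\circ a)/k!$ and $E_j=\sum_{k\geq j}\sigma_k$. Lemma \ref{mom} with radius $t\sqrt k$, together with Cauchy's inequality for $P$, gives
\begin{equation}\label{term}
|\sigma_k(z)|\leq(C_0t^{-4/3})^k\max_{D(z,t\sqrt k)}|\sigma_0|,\qquad k\geq2,\quad t\geq1,
\end{equation}
where $C_0=C_0(m,d)$.

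\begin{proposition}\label{series}
Let $P$ be admissible. Then $\sigma=\sum_{k\geq0}\sigma_k$, with locally uniform convergence on $\CC^{2d}$. The entire functions $\sigma_0$, $\sigma$ and $E_j$ are $O(e^{M(\ell|z|)})$ for some $\ell$. Moreover, there is $\eta=\eta(m,d)>0$ such that, for every $\eta$-Lipschitz function $\omega:\CC^{2d}\to\RR$,
\begin{equation}\label{norm}
\sup_{\CC^{2d}}e^{-\omega}|\sigma-\sigma_0|\leq\tfrac12\sup_{\CC^{2d}}e^{-\omega}|\sigma_0| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\geq1$ with $eC_0t^{-4/3}\leq1/2$, and let $\eta=1/t$. If $P$ is a polynomial, the identity is Taylor's formula for $P(a^w)$ at $\lambda=a(z)$. In general, apply it to the partial sums of $P$. By \eqref{growth} and \eqref{term}, their $k$-th terms are uniformly bounded by
\[
C2^{-k}e^{M(2\ell t\sqrt k)}e^{M(2\ell|z|)},
\]
which is summable in $k$. This proves the identity and the growth bounds. Finally, \eqref{term} gives $e^{-\omega}|\sigma_k|\leq2^{-k}\sup e^{-\omega}|\sigma_0|$ for $k\geq2$, and $\sigma_1=0$.
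\end{proof}

\subsection{First consequences of hypoellipticity}

\begin{proposition}\label{first}
Let $m\geq2$, let $P$ be admissible and non-constant, and suppose that one of the symbols $f\in\{\sigma_0,\sigma\}$ is hypoelliptic.
\begin{itemize}
\item[$(i)$] For large $R$, real $w$ with $R/2\leq|w|\leq2R$, and $z\in D(w,2S)$,
\[
|\sigma_0(z)-f(w)|+|\sigma(z)-f(w)|\leq C|f(w)|S/r .
\]
In particular, $\sigma(w)/\sigma_0(w)\to1$, and $|\nabla\sigma_0(w)|\leq C|\sigma_0(w)||w|^{-\rho}$ for large $w$.
\item[$(ii)$] We have $|a(w)|\to\infty$, and for large $w$ and all $\beta$,
\begin{equation}\label{ahyp}
|\partial^\beta a(w)|\leq C|a(w)||w|^{-\rho|\beta|}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Put $X=|f(w)|/r$ and let $g$ be a first derivative of $f$. By Lemma \ref{K}, $X\geq e^{-CK}$. With $n=|\alpha|$, we have two bounds:
\begin{equation}\label{two}
|\partial^\alpha g(w)|\leq CXn!\,(C/K)^n\quad(n\leq K),\qquad |\partial^\alpha g(w)|\leq Xe^{CK}n!\,R^{-n}\quad(n\geq0).
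\end{equation}
The first follows from hypoellipticity, $(M.2)$ and $\vartheta_n/r\leq C/K$. The second is Cauchy's inequality on $D(w,R)$. Since $K\leq CR$, the second bound implies the first for $n>K$ too. Summing the Taylor series, we get $|g(w+z)|\leq CX$ for $|z|\leq4S$.

Next let $\varepsilon>0$ be small. For $n\leq\varepsilon K$ the first bound in \eqref{two} is at most $CX(C\varepsilon)^n$. For $n>\varepsilon K$ the second is at most $Xn!\,(e^{C/\varepsilon}/R)^n$. For a suitable fixed $\varepsilon$ we therefore have
\[
|g(w+z)|\leq CXe^{\eta|z|/4}
\]
for $|z|\leq cR$. The same holds for $|z|\geq cR$, because $M(t)=o(t)$ and $1/X=e^{o(R)}$.

Integrating, we find $|f(w+z)-f(w)|\leq CXS$ for $|z|\leq4S$, and $|f(w+z)-f(w)|\leq CXe^{\eta|z|/2}$ for all $z$. Hence
\[
\sup e^{-\omega}|f-f(w)|\leq CXS,\qquad\mbox{where } \omega(z)=\eta\max\{0,|z-w|-2S\}.
\]
Apply \eqref{norm} to $P-f(w)$. The weighted norms of $\sigma_0-f(w)$ and $\sigma-f(w)$ are finite, so they differ by a factor of at most $2$. This proves the inequality. The other claims follow from $S/r\to0$ and Cauchy's inequality on $D(w,S)$.

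$(ii)$ Some derivative of $a$ of order $m$ is a non-zero constant, so $\delta(w,1)\geq c>0$ for all $w$. By $(i)$ and Lemma \ref{mom} $(ii)$, $|P-P(a(w))|=o(|P(a(w))|)$ on a disc of fixed radius about $a(w)$, as $w\to\infty$. If $a$ were bounded along a sequence tending to infinity, $P$ would be constant. Thus $|a|\to\infty$.

We now use the Tarski-Seidenberg theorem and Puiseux expansions \cite[Appendix A.2]{Ho2}. The maximum of $|\nabla a|/|a|$ on $|w|=t$ is asymptotic to $ct^{\mu}$ for some $\mu$, and it is attained along a semi-algebraic curve $w(t)$. The function $\lambda(t)=a(w(t))$ tends to $\infty$ and satisfies $|\lambda'/\lambda|\leq C/t$. Since $\nabla\sigma_0=P'(a)\nabla a$, part $(i)$ gives
\[
\Big|\frac{d}{dt}\ln|P(\lambda(t))|\Big|\leq Ct^{-1-\rho-\mu}.
\]
If $\mu>-\rho$, then $P$ is bounded on a curve going to infinity. But $\ln_+|P(\lambda)|=o(|\lambda|^{1/2})$ by \eqref{growth}, and a non-constant entire function of this growth has unbounded minimum modulus (Wiman's theorem; see \cite[Chapter 3]{Bo}). Hence $|\nabla a|\leq C|a||w|^{-\rho}$.

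It follows that $|a|\leq2|a(w)|$ on a real cube of radius $c|w|^\rho$ about $w$. All norms on polynomials of degree at most $m$ are equivalent, and \eqref{ahyp} follows.
\end{proof}

\subsection{Curves along which $a$ is a coordinate}
The next lemma provides a curve through each large point $w$. Along it, $a$ varies at almost the same speed on all translates of size $|w|^\rho$.

\begin{lemma}\label{curve}
Let $a$ satisfy Proposition \ref{first} $(ii)$, and let $\varepsilon\in(0,1)$ be rational. There is $c_0\in(0,1/2)$ with the following property. For every large real $w$, with $R=|w|$ and $a_*=R^{-\varepsilon}a(w)$, there is a polynomial map $\gamma:\CC\to\CC^{2d}$ such that $\gamma(0)=w$ and
\begin{equation}\label{tube}
|\gamma(\tau)|\leq2R,\qquad |\partial_\tau\, a(\gamma(\tau)+y)-a_*|\leq|a_*|/2
\end{equation}
for all complex $\tau,y$ with $|\tau|\leq1$ and $|y|\leq c_0r$.
\end{lemma}

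\begin{proof}
Fix an integer $N\geq2m/\varepsilon$ and write $u=|w|^{-\varepsilon}$. Call $(w,\Lambda)$ \emph{good} if there is a polynomial map $\gamma$ of degree at most $N$, with $\gamma(0)=w$, such that for $|\tau|\leq1$
\begin{gather*}
|\gamma(\tau)|\leq2|w|,\qquad |\partial_\tau\, a(\gamma(\tau))-ua(w)|\leq u|a(w)|/4,\\
|\partial_\tau(\partial^\beta a)(\gamma(\tau))|\leq\Lambda u\big(|\partial^\beta a(w)|+|w|^{-m}\big),\qquad1\leq|\beta|\leq m.
\end{gather*}
This is a semi-algebraic condition. We claim that, for some $\Lambda$, all pairs $(w,\Lambda)$ with $|w|\geq\Lambda$ are good.

Otherwise, curve selection gives a semi-algebraic curve of bad pairs $(w(t),\Lambda(t))$ with $|w(t)|=t$ and $\Lambda(t)\to\infty$. The components of $w(t)$ are convergent Puiseux series at infinity. So $w(\zeta)$ is holomorphic and $O(t)$ for $|\zeta-t|\leq t/2$. Each $(\partial^\beta a)(w(\zeta))$ is also a Puiseux series, and $a(w(\zeta))\sim c\zeta^\mu$ with $\mu>0$. Put
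\[
\gamma^0(\tau)=w\big(t(1+u\tau/\mu)\big),\qquad u=t^{-\varepsilon}.
\]
As $t\to\infty$, uniformly for $|\tau|\leq2$, we have $|\gamma^0(\tau)|\sim t$ and
\[
\partial_\tau\, a(\gamma^0)\sim ua(w(t)),\qquad \partial_\tau(\partial^\beta a)(\gamma^0)=O\big(u|\partial^\beta a(w(t))|\big).
\]
The map $\gamma^0$ is holomorphic and $O(t)$ for $|\tau|\leq\mu/(2u)$. Hence its Taylor polynomial $\gamma$ of degree $N$ satisfies $\gamma-\gamma^0=O(tu^{N+1})$ for $|\tau|\leq2$. Replacing $\gamma^0$ by $\gamma$ changes the derivatives above by $O(t^mu^{N+1})=O(ut^{-m})$ on $|\tau|\leq1$. So $(w(t),\Lambda)$ is good for large $t$, with $\Lambda$ independent of $t$. This contradicts $\Lambda(t)\to\infty$ and proves the claim.

Now expand $a(\gamma(\tau)+y)$ in powers of $y$ and use \eqref{ahyp}. This gives
\[
|\partial_\tau\, a(\gamma(\tau)+y)-a_*|\leq|a_*|\Big(\frac14+C\sum_{j=1}^m(|y|/r)^j\Big),
\]
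which implies \eqref{tube} for small $c_0$.
\end{proof}

\subsection{The equivalence theorem}

\begin{theorem}\label{main}
Let $a$ be any non-constant polynomial on $\RR^{2d}$ with complex coefficients, and let $P$ be admissible. Then $P(a^w)$ is $\GG$-hypoelliptic if and only if $(P\circ a)^w$ is. In that case there is $\nu>0$ such that the Weyl symbol $\sigma$ of $P(a^w)$ satisfies
\begin{equation}\label{exp}
\sigma-\sum_{k<j}\frac{v_k}{k!}\,P^{(k)}\circ a\ \precsim\ |P\circ a|\,\langle w\rangle^{-\nu j},\qquad j\geq2.
\end{equation}
\end{theorem}

\begin{proof}
If $m=1$ or $P$ is constant, then $\sigma_k=0$ for $k\geq1$ and there is nothing to prove. Otherwise, let $f\in\{\sigma_0,\sigma\}$ be hypoelliptic, so that Proposition \ref{first} applies. Fix $0<\nu<1/(12q)$. We shall prove that
\begin{equation}\label{goal}
E_j\precsim|\sigma_0|\langle w\rangle^{-\nu j},
\end{equation}
for all $j\geq2$ if $f=\sigma_0$, and for $j=2$ if $f=\sigma$. Since $E_2=\sigma-\sigma_0$ and $\sigma/\sigma_0\to1$, this gives the theorem.

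Fix $h$ and $\Theta_0$ for which $f$ satisfies \eqref{theta} with $g=|f|$. Let $w$ be real, with $R=|w|$ large depending on $h$, $\Theta_0$ and $j$. Put $F=|\sigma_0(w)|$, so that $F\geq e^{-CK}$. The constants denoted by $C$ and $c$ do not depend on $w$. In the Beurling case they do not depend on $h$ either.

\medskip
\noindent\emph{Step 1: a truncated Neumann series.} Take $\gamma$, $a_*$ and $c_0$ from Lemma \ref{curve}, with $\varepsilon<\rho/8$. By \eqref{ahyp} with $|\beta|=m$, we have $|a(w)|\geq cr$, and hence $|a_*|\geq1$. For a function $g$ on $\CC^{2d}$, write $\tilde g(\tau,y)=g(\gamma(\tau)+y)$. On the set $|\tau|\leq1$, $|y|\leq c_0r$, define the differential operators
\[
T_k=\frac{\tilde v_k}{k!}\Big(\frac1{\partial_\tau\tilde a}\,\partial_\tau\Big)^k,\qquad 2\leq k\leq K.
\]
Their coefficients are holomorphic by \eqref{tube}, and $T_k\tilde\sigma_0=\tilde\sigma_k$. Thus
\begin{equation}\label{fwd}
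\tilde\sigma=\Big(1+\sum_{k=2}^KT_k\Big)\tilde\sigma_0+\tilde E_{K+1}.
\end{equation}
For a sequence $\kk=(k_1,\dots,k_l)$ with entries in $\{2,\dots,K\}$, put $T_\kk=T_{k_1}\cdots T_{k_l}$ and $|\kk|=\sum k_i$. There are at most $2^k$ sequences with $|\kk|=k$. Let $W=\sum_{|\kk|\leq K}(-1)^lT_\kk$, where the empty sequence is included. Apply $W$ to \eqref{fwd}. The terms with $0<|\kk|\leq K$ cancel, and we obtain
\begin{equation}\label{bwd}
\tilde\sigma_0=W\tilde\sigma+\mathcal R,\qquad \mathcal R=\sum\nolimits'\pm T_\kk\tilde\sigma_0-W\tilde E_{K+1},
\end{equation}
where $\sum'$ runs over some of the sequences with $K<|\kk|\leq2K$.

We shall use the following estimate twice. Fix $y$ and $\varrho\leq1$. Suppose that $|\tilde g(\tau,y)|\leq G$ and $|\tilde v_i(\tau,y)|/i!\leq V^i$ for $|\tau|\leq\varrho$ and $2\leq i\leq K$. Applying Cauchy's inequality $k=|\kk|$ times, and shrinking the radius by $\varrho/k$ each time, we get
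\begin{equation}\label{cauchy}
|T_\kk\tilde g(0,y)|\leq\Big(\frac{2kV}{|a_*|\varrho}\Big)^kG.
\end{equation}

\medskip
\noindent\emph{Step 2: the size of the terms.} Let $Y_0$ be the real cube $|y|\leq c_0r/2$, and let $Y$ be the set of complex points within distance $1$ of $Y_0$. By the gradient bound in Proposition \ref{first} $(i)$, $|\sigma_0(w+y)|\asymp F$ on $Y_0$. By the same proposition, $|\sigma_0|\leq CF$ on $D(w+y,S)$ for every $y\in Y$.

Fix $y\in Y$ and put $\delta=\delta(w+y,S)$. By \eqref{ahyp} and Schwarz's lemma,
\[
\delta\leq C|a(w)|S/r\leq C|a(w)|r^{-1/8}\leq|a_*|.
\]
Let $\varrho=3^{-m-1}\delta/|a_*|$. For $|\tau|\leq\varrho$ and $|z|\leq S$, \eqref{tube} gives
\[
|\tilde a(\tau,y+z)-\tilde a(0,y+z)|\leq3^{-m}\delta/2 .
\]
This has two consequences for $|\tau|\leq\varrho$. First, $\tilde a(\tau,y)\in a(D(w+y,S))$ by Lemma \ref{mom} $(ii)$, so $|\tilde\sigma_0(\tau,y)|\leq CF$. Second, $\delta(\gamma(\tau)+y,S)\leq2\delta$. So Lemma \ref{mom} $(i)$ gives $|\tilde v_i(\tau,y)|/i!\leq(C\delta S^{-4/3})^i$ for $2\leq i\leq K\leq S^2$. For $k\leq2K$, the base of the power in \eqref{cauchy} is therefore at most
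\[
CkS^{-4/3}\leq CK^{-1/6}\leq R^{-2\nu}.
\]

To bound the tail, take $t=\sqrt R$ in \eqref{term}. For $|z|\leq3R$ and $k>K$, Lemma \ref{K} gives
\[
|\sigma_k(z)|\leq C(C_0R^{-2/3})^ke^{M(4\ell\max\{k,R\})}\leq(CR^{-2/3})^k .
\]
Hence
\begin{equation}\label{tail}
|E_{K+1}(z)|\leq R^{-K/2}F,\qquad|z|\leq3R.
\end{equation}
Apply \eqref{cauchy} to $\sigma_0$ and to $E_{K+1}$, and use \eqref{fwd} and \eqref{bwd}. For $y\in Y$ and $|\kk|\leq K$ we obtain
\begin{equation}\label{small}
|T_\kk\tilde\sigma_0(0,y)|+|T_\kk\tilde\sigma(0,y)|\leq CR^{-2\nu|\kk|}F,\qquad |\mathcal R(0,y)|\leq R^{-\nu K}F.
\end{equation}

\medskip
\noindent\emph{Step 3: derivatives of the terms.} Fix an integer $Q\geq(m+4+2\nu)/\nu$. Let $0<k=|\kk|\leq K$ and $u_\kk(y)=T_\kk\tilde f(0,y)$. Let $y\in Y_0$ and $1\leq N\leq QK$. The derivatives of order $N$ of $u_\kk$ at $y$ do not change if we replace $f$ by its Taylor polynomial $f_*$ of degree $N+k$ at $w+y$.

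By \eqref{tay}, $|f_*|\leq CF$ on $D(w+y,\varsigma)$, where $\varsigma=c_0r/(4d\Theta_{N+k})$. For large $R$, Lemma \ref{K} gives $\Theta_{N+k}\leq\Theta_{(Q+1)K}\leq r$, so $\varsigma\geq c$. Schwarz's lemma gives $|\gamma(\tau)-w|\leq3R|\tau|$. Hence $\gamma(\tau)+y'\in D(w+y,\varsigma)$ whenever $|\tau|\leq\varsigma/(6R)$ and $|y'-y|\leq\varsigma/2$. Also $|\tilde v_i|\leq(CR^m)^i$, by Lemma \ref{mom} $(i)$ with $t=R$. Thus \eqref{cauchy} yields
\[
|T_\kk\tilde f_*(0,y')|\leq R^{(m+3)k}F,\qquad|y'-y|\leq\varsigma/2 .
\]
Now apply Cauchy's inequality in $y'$. We have $\Theta_{N+k}^N\leq(C\Theta_N)^N$ if $k\leq N$, and $\Theta_{N+k}^N\leq R^k$ if $k>N$. Therefore
\begin{equation}\label{loss}
|\partial^\beta u_\kk(y)|\leq N!\,(C\Theta_N/r)^NR^{(m+4)k}F,\qquad|\beta|=N,\quad y\in Y_0.
\end{equation}

Let $1\leq n=|\alpha|\leq K$. We interpolate between \eqref{small} and \eqref{loss} by Lemma \ref{gorny}, with $N=Qn$. By the choice of $Q$, and since $\Theta_{Qn}\leq C\Theta_n$,
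\begin{equation}\label{gain}
|\partial^\alpha u_\kk(0)|\leq C\,n!\,(C\Theta_n/r)^nR^{-\nu|\kk|}F.
\end{equation}
For $n=0$ this is contained in \eqref{small}.

\medskip
\noindent\emph{Step 4: summation.} By \eqref{fwd} and \eqref{bwd},
\begin{align*}
E_j(w+y)&=\sum_{k=j}^Ku_{(k)}(y)+E_{K+1}(w+y)&&\mbox{if } f=\sigma_0,\\
-E_2(w+y)&=\sum_{0<|\kk|\leq K}\pm u_\kk(y)+\mathcal R(0,y)&&\mbox{if } f=\sigma.
\end{align*}
Suppose first that $n=|\alpha|\leq\nu K/2$. We estimate the sums by \eqref{gain}. The last terms are holomorphic for $|y|\leq1$, and are bounded there by $R^{-\nu K}F$, by \eqref{tail} and \eqref{small}. Their derivatives of order $n$ at $0$ are thus at most $n!\,R^{-n}R^{-\nu K/2}F$. We conclude that
\[
|\partial^\alpha E_j(w)|\leq C\,n!\,(C\Theta_n/r)^nR^{-\nu j}F .
\]
If $n>\nu K/2$, the same bound follows from Proposition \ref{series} and Cauchy's inequality on $D(w,R)$:
\[
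|\partial^\alpha E_j(w)|\leq n!\,R^{-n}e^{CK}R^{-\nu j}F\leq n!\,(C/R)^nR^{-\nu j}F .
\]
Since $n!\,\Theta_n^n\leq C(h,\Theta_0)h^nA_n$, this proves \eqref{goal}.
\end{proof}

\section{Real and elliptic polynomials. Spectral asymptotics}

\subsection{A criterion in one variable}
In this section $m\geq2$, and $a$ is either real-valued or elliptic; the latter means that its principal part has no non-zero real zero. We assume that $|a|\to\infty$, since otherwise Proposition \ref{first} excludes hypoellipticity for every non-constant $P$. For large $\lambda$ in the range $\Sigma=a(\RR^{2d})$, there is an exponent $\kappa=\kappa(a,\rho)$ with
\begin{equation}\label{kappa}
\max\{|\nabla a(w)||w|^\rho:\ a(w)=\lambda\}\asymp|\lambda|^\kappa .
\end{equation}
For elliptic $a$, Euler's identity gives $|\nabla a|\asymp|w|^{m-1}$, and so
\[
\kappa=1-(1-\rho)/m .
\]
For real $a$, the left side of \eqref{kappa} is a function on a half-line, definable in the real field with power functions. Every such function that is eventually positive is asymptotic to a constant times a power \cite{Mi}. Considering a ray on which the principal part does not vanish, we see that $\kappa\geq1-(1-\rho)/m$. In both cases,
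\begin{equation}\label{minw}
\min\{|w|:\ a(w)=\lambda\}\asymp|\lambda|^{1/m}.
\end{equation}

\begin{theorem}\label{crit}
Let $a$ be as above, and let $P$ be admissible and non-constant. The operators $P(a^w)$ and $(P\circ a)^w$ are hypoelliptic if and only if $\kappa\leq1$ and the following hold for $\lambda\in\Sigma$ outside a fixed bounded set:
\begin{itemize}
\item[$(a)$] $|P(\lambda)|\geq c_\ell e^{-M(\ell|\lambda|^{1/m})}$ for some (resp. every) $\ell$;
\item[$(b)$] $|P^{(n)}(\lambda)|\leq C_hh^nA_n|P(\lambda)||\lambda|^{-\kappa n}$, $n\in\NN$, for every (resp. some) $h$.
\end{itemize}
In that case $\sigma-P\circ a\precsim|P\circ a|\langle w\rangle^{-4\rho}$. If $a$ is elliptic, $4\rho$ can be replaced by $1+3\rho$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to consider $\sigma_0$. By \eqref{minw}, condition $(a)$ is equivalent to the lower bound in the definition of hypoellipticity. By Proposition \ref{first} $(ii)$, the condition $\kappa\leq1$ is necessary, so we assume it.

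Let $w$ be large, $r=|w|^\rho$ and $\lambda=a(w)$. By \eqref{kappa}, $|a|\asymp|\lambda|$ on a real cube of radius $cr$ about $w$. Hence $|\nabla a|\leq C|\lambda|^\kappa/r$ on that cube. By equivalence of norms on polynomials,
\begin{equation}\label{osc}
\delta(w,2r)\leq C|\lambda|^\kappa .
\end{equation}

Suppose that $\sigma_0$ is hypoelliptic. Given a large $\lambda\in\Sigma$, let $w$ attain the maximum in \eqref{kappa}. For some coordinate vector $e_i$, the function
\[
\phi(\zeta)=|\lambda|^{-\kappa}\big(a(w+r\zeta e_i)-\lambda\big)
\]
satisfies $|\phi'(0)|\geq c$, and $|\phi|\leq C$ on the unit disc. So it has a holomorphic inverse $\psi$ on a disc of fixed radius, with $|\psi(\zeta)|\leq C|\zeta|$. On that disc,
\[
P(\lambda+|\lambda|^\kappa\zeta)=\sigma_0(w+r\psi(\zeta)e_i).
\]
Replace $\sigma_0$ by its Taylor polynomial of degree $n$ at $w$. By \eqref{tay}, the right side is then bounded by $C|P(\lambda)|$ for $|\zeta|\leq c/\Theta_n$. Cauchy's inequality gives $(b)$.

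Conversely, assume $(b)$ and fix $k\geq0$. By $(M.2)$ and the argument for \eqref{tay}, the Taylor polynomial of degree $n$ of $P^{(k)}$ at $\lambda$ is bounded by $C|P(\lambda)||\lambda|^{-\kappa k}$ on the disc of radius $c|\lambda|^\kappa/\Theta_n$. By \eqref{osc} and Schwarz's lemma, $a$ maps $D(w,c'r/\Theta_n)$ into this disc. Cauchy's inequality now gives
\begin{equation}\label{Pk}
P^{(k)}\circ a\precsim|\sigma_0||a|^{-\kappa k}.
\end{equation}
The case $k=0$ completes the proof of the equivalence.

Let $k\geq2$. By Lemma \ref{mom} $(i)$ and \eqref{osc}, $|v_k|\leq C_k|\lambda|^{\kappa k}r^{-4}$ on $D(w,r)$. With \eqref{Pk}, this gives $\sigma_k\precsim|\sigma_0|\langle w\rangle^{-4\rho}$. If $a$ is elliptic, we use the radius $|w|$ instead and obtain
\[
\sigma_k\precsim|\sigma_0|\langle w\rangle^{k(1-\rho)-2\lceil2k/3\rceil}.
\]
This exponent is at most $-1-3\rho$ for every $k\geq2$. It remains to apply \eqref{exp} with $\nu j\geq4$.
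\end{proof}

\begin{corollary}\label{pos}
Let $a$ be real with $a\to+\infty$, and let $P=\sum c_n\lambda^n$ be admissible and transcendental, with all $c_n\geq0$. Then $P(a^w)$ and $(P\circ a)^w$ are hypoelliptic if and only if
\[
\kappa<1\quad\mbox{and}\quad\ln P(\lambda)=O(\lambda^{1-\kappa}),\quad\lambda\to+\infty .
\]
For elliptic $a$, this means that $\rho<1$ and $c_n\leq CL^nn!^{-m/(1-\rho)}$ for some $C,L>0$.
\end{corollary}

\begin{proof}
Necessity follows by integrating $(b)$ with $n=1$; if $\kappa=1$, this would make $P$ a polynomial. Conversely, the function $t\mapsto\ln P(e^t)$ is convex, so for large $\lambda$
\[
\lambda P'(\lambda)/P(\lambda)\leq\ln P(e\lambda)-\ln P(\lambda)\leq C\lambda^{1-\kappa}.
\]
Hence $P(\lambda+\lambda^\kappa)\leq CP(\lambda)$. All derivatives of $P$ are non-negative, so
\[
P^{(n)}(\lambda)\lambda^{\kappa n}/n!\leq P(\lambda+\lambda^\kappa)\leq CP(\lambda).
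\]
This implies $(b)$, and $(a)$ is obvious. The last statement is the usual description of order and type by Taylor coefficients.
\end{proof}

\begin{example}
Take $\rho=2/3$, $M_p=p!^2$ and $A_p=p!^{4/3}$. The series $\sum h^nH^n/n^{2sn}$ is admissible for all $s>2$, and it is hypoelliptic exactly for $s\geq3$. The endpoint $s=3$ is not covered by \eqref{old}. Neither are the series obtained by deleting an arbitrary set of terms, which remain hypoelliptic for $s\geq 3$ if infinitely many terms are kept.

For a non-elliptic example, let $a=|\xi|^2+|x|^{2k}$ with $k\geq2$. Then $\kappa=1-\frac1{2k}+\frac\rho2$. For $P$ as in Corollary \ref{pos}, hypoellipticity holds exactly when $\rho<1/k$ and $\ln P(\lambda)=O(\lambda^{(1-k\rho)/(2k)})$.
\end{example}

\begin{remark}
Under \eqref{old}, the derivative bounds in \cite[Theorem 3.6]{PPV} hold without the factor $A_{|\alpha|}$, and the gain for $\sigma-P\circ a$ is $\langle w\rangle^{-2\rho}$. Omitting that factor is not needed for hypoellipticity, and we make no such claim here.
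\end{remark}

\subsection{Eigenvalues of lower order perturbations}

\begin{theorem}\label{spec}
Let $a$ be real, elliptic and positive at infinity, and let $\mu_0\leq\mu_1\leq\dots$ be the eigenvalues of $a^w$. Let $P$ be as in Corollary \ref{pos}, with $P(a^w)$ hypoelliptic. Let $b\in\GG$ be real and satisfy $b\precsim(P\circ a)\langle w\rangle^{-\theta}$ for some $\theta>0$. Then $P(a^w)+b^w$ is hypoelliptic, and its eigenvalues, in non-decreasing order, satisfy
\[
\lambda_j=P(\mu_j)\big(1+O(j^{-\theta/(2d)})\big),\qquad j\to\infty .
\]
The same holds for $(P\circ a)^w+b^w$, with $\theta$ replaced by $\min\{\theta,1+3\rho\}$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{crit}, on replacing $b$ by $b+\sigma_0-\sigma$. The symbol $\sigma+b$ is real, hypoelliptic and tends to $+\infty$, so (F2) applies to it.

Let $u_j\in\SSS^*$ be orthonormal eigenfunctions of $a^w$, so that $\sigma^wu_j=P(\mu_j)u_j$. We use two classical facts (see \cite{NR,Sh}). First, $\mu_j\asymp j^{m/(2d)}$ for large $j$. Second, the norm of the Shubin-Sobolev space $Q^{-\theta}$ is equivalent to $(\sum\langle\mu_j\rangle^{-2\theta/m}|(u,u_j)|^2)^{1/2}$.

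By (F1), $b^w\equiv b_1^w\sigma^w$ with $b_1\precsim\langle w\rangle^{-\theta}$. The operator $b_1^w$ has finite order and maps $Q^{-\theta}$ into $L^2$. Hence, for $u\in\SSS^*$,
\begin{equation}\label{rel}
\|b^wu\|\leq C\|Gu\|,\qquad\mbox{where } Gu_j=(1+|P(\mu_j)|)\langle\mu_j\rangle^{-\theta/m}u_j .
\end{equation}
In particular, the span of the $u_j$ is a core for $\sigma^w+b^w$.

We pass to quadratic forms as in the Heinz inequality. Let $B$ be the compression of $b^w$ to the span of $u_0,\dots,u_N$. The Hermitian matrix $G^{-1/2}BG^{-1/2}$ is similar to $BG^{-1}$, so its norm is at most $C$ by \eqref{rel}. Thus $|(b^wu,u)|\leq C(Gu,u)$ on the core. By the min-max principle, $\lambda_j$ lies between the $j$-th eigenvalues of the diagonal operators $P(a^w)\pm CG$.

Since $\mu P'(\mu)/P(\mu)\to\infty$, the functions $P(\mu)\pm C(1+|P(\mu)|)\langle\mu\rangle^{-\theta/m}$ eventually increase to $+\infty$. For large $j$, these $j$-th eigenvalues are therefore their values at $\mu_j$. This proves the theorem.
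\end{proof}

\begin{remark}
The perturbations in \cite[Theorem 3.9]{PPV} satisfy $b\precsim(P\circ a')\langle w\rangle^{-\rho}$, where $a'$ is the principal part of $a$. Since $a-a'=O(|w|^{m-1})$, condition $(b)$ gives $P(a')/P(a)\to1$. So Theorem \ref{spec} applies to them with $\theta=\rho$.
\end{remark}

\section{Integral formula for the index}

Let $\mathbf a$ be a square matrix with entries in $\GG$. We call it \emph{hypoelliptic} if, for $|w|\geq B$, it is invertible, $\|\mathbf a^{-1}\|\leq C_\ell e^{M(\ell|w|)}$ for some (resp. every) $\ell$, and
\begin{equation}\label{mat}
\|\mathbf a(w)^{-1}\partial^\alpha\mathbf a(w)\|\leq C_hh^{|\alpha|}A_{|\alpha|}\langle w\rangle^{-\rho|\alpha|}\quad\mbox{for every (resp. some) } h.
\end{equation}
The $f$-elliptic symbols of \cite{PPV} are those with $\mathbf a\precsim f$ and $\|\mathbf a^{-1}\|\leq C/f$ at infinity. They are hypoelliptic for every admissible weight $f$, radial or not. The present class also contains systems whose rows have entirely different growth.

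We shall use the case $f=1$ of \cite[Lemma 5.5, Remark 5.7, Theorem 5.10]{PPV}: a $1$-elliptic operator is invertible modulo regularising operators, and its index is given by the Fedosov-H\"ormander formula \eqref{FH}.

\begin{theorem}\label{index}
Let $\mathbf a$ be hypoelliptic. Then $\mathbf a^w$ is invertible modulo regularising operators and is Fredholm on vector-valued $\SSS^*(\RR^d)$. Its index equals $\dim\ker\mathbf a^w-\dim\ker(\mathbf a^*)^w$, and
\begin{equation}\label{FH}
\mathrm{ind}\,\mathbf a^w=-\frac{(d-1)!}{(2d-1)!\,(2\pi i)^d}\int_{\partial\mathbb B}\mathrm{tr}\,(\mathbf a^{-1}d\mathbf a)^{2d-1}.
\end{equation}
Here $\mathbb B$ is any Euclidean ball centred at $0$ that contains $\{|w|\leq B\}$, and $\RR^{2d}$ is oriented by $d\xi_1\wedge dx_1\wedge\dots\wedge d\xi_d\wedge dx_d$.
\end{theorem}

\begin{proof}
For $|w|\geq B$ let $\mathbf p=(\mathbf a\mathbf a^*)^{1/2}$, so that $\mathbf p^{-1}\mathbf a$ is unitary. We first show that
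\begin{equation}\label{polar}
\mathbf p^{-1}\partial^\alpha\mathbf a,\qquad\mathbf p^{-1}\partial^\alpha\mathbf p,\qquad\partial^\alpha(\mathbf p^{-1})\,\mathbf p
\end{equation}
obey the bound in \eqref{mat}. This is clear for the first of them.

Fix $w$ and $N$. Put $r=|w|^\rho$ and $\mathbf p_0=\mathbf p(w)$, and let $\mathbf a_N$ be the Taylor polynomial of degree $N$ of $\mathbf a$ at $w$. By \eqref{tay}, applied to $\mathbf a(w)^{-1}\mathbf a$, for $|z|\leq cr/\Theta_N$ we have
\[
\mathbf a_N(w+z)\,\mathbf a_N(w+\bar z)^*=\mathbf p_0(I+\mathbf e(z))\mathbf p_0 .
\]
Here $\mathbf e$ is holomorphic, $\mathbf e(0)=0$, and $\|\mathbf e\|_2\leq1/8$ in the Hilbert-Schmidt norm. A matrix $\mathbf p_0(I+X)$ is a square root of the right side if and only if
\[
X+Y+XY=\mathbf e,\qquad\mbox{where } Y=\mathbf p_0X\mathbf p_0^{-1}.
\]
Put $Z=X+Y$. In an orthonormal basis in which $\mathbf p_0=\mathrm{diag}(\pi_i)$,
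\[
X_{ij}=\frac{\pi_j}{\pi_i+\pi_j}Z_{ij},\qquad Y_{ij}=\frac{\pi_i}{\pi_i+\pi_j}Z_{ij}.
\]
So $Z\mapsto\mathbf e-XY$ is a contraction of the ball $\|Z\|_2\leq1/4$. Its fixed point gives a holomorphic $X(z)$ with $X(0)=0$ and $\|X\|_2\leq1/4$. Squaring is a local diffeomorphism at $\mathbf p_0$, so $\mathbf p_0(I+X(z))$ has the same $N$-jet at $0$ as $\mathbf p(w+z)$. Cauchy's inequalities for $I+X$ and $(I+X)^{-1}$ now prove the claim about \eqref{polar}.

Using a cut-off function of class $(A_p)$, extend $\mathbf p$ and $\mathbf p^{-1}$ from a neighbourhood of infinity to positive definite symbols $\mathbf p$ and $\mathbf b$ with entries in $\GG$. Let $\mathbf c$ be $\mathbf p$ or $\mathbf a$. For large $w$,
\[
\partial^\alpha\mathbf b\,\partial^\beta\mathbf c=(\partial^\alpha\mathbf b\cdot\mathbf p)(\mathbf p^{-1}\partial^\beta\mathbf c).
\]
By Leibniz's rule and the bounds for \eqref{polar}, the series $\mathbf b\#\mathbf c$ satisfies the hypothesis of (F3). Hence $\mathbf b^w\mathbf c^w\equiv(\mathbf{bc}+\mathbf r_{\mathbf c})^w$ with $\mathbf r_{\mathbf c}\precsim\langle w\rangle^{-2\rho}$. This symbol is $1$-elliptic, since $\mathbf{bc}$ is unitary at infinity.

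Modulo regularising operators, $\mathbf b^w\mathbf p^w$ and its adjoint $\mathbf p^w\mathbf b^w$ are thus invertible. So is $\mathbf b^w$, and therefore so is $\mathbf a^w$. Regularising operators factor through $L^2$, and so they are compact on the Montel space $\SSS^*$. It follows that all these operators are Fredholm on $\SSS^*$. Their cokernels are dual to the kernels of their adjoints, and these kernels lie in $\SSS^*$. As $\mathbf b^w$ is formally self-adjoint, its index is $0$. Hence
\[
\mathrm{ind}\,\mathbf a^w=\mathrm{ind}\,(\mathbf{ba}+\mathbf r_{\mathbf a})^w .
\]
The right side is given by \eqref{FH} for the symbol $\mathbf{ba}+\mathbf r_{\mathbf a}$ on a large sphere. On that sphere, the homotopies $\mathbf{ba}+t\mathbf r_{\mathbf a}$ and $(t\mathbf b+(1-t)I)\mathbf a$, $0\leq t\leq1$, consist of invertible matrices. The form $\mathrm{tr}\,(g^{-1}dg)^{2d-1}$ is closed on the general linear group. So the integral is unchanged by these homotopies, and by a change of radius. This proves \eqref{FH}.
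\end{proof}

For $f$-elliptic $\mathbf a$, this index coincides with the index on the Shubin-Sobolev spaces of \cite{PPV}, since both are computed from the same kernels in $\SSS^*$. In particular, the radiality assumption in \cite[Theorem 5.10]{PPV} can be dropped.

\end{document}
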